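\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{tm}{Theorem}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Degrees of Prym maps of Weil type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike proved that a general member of a $9$-dimensional family of Abelian
$6$-folds of Weil type comes from an \'etale cyclic $4$-fold cover of a curve
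of genus $4$. We show that it comes from exactly $15$ such covers, and that
their monodromy group is $S_6$. We also find the degree of the corresponding
map for cyclic covers of every order $n\geq3$ in every genus $g\geq4$.
\end{abstract}

\maketitle

\section{Introduction}
Weil classes are a basic test case for the Hodge conjecture. Schoen
\cite{Sc} represented them by algebraic cycles on the primitive part of the
Prym variety of a cyclic \'etale cover. This raises the question of which
Abelian varieties arise from such covers, and in how many ways.
\par
For covers of order $4$ in genus $4$, Koike \cite{Ko} proved that the
primitive Prym map dominates a Shimura variety of dimension $9$. The
algebraicity statement which he deduced has since been extended to all split
Weil $6$-folds by Markman \cite{Ma}, and to split $8$-folds in \cite{OA}.
The degree of the map does not seem to have been determined. Among the
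analogous maps, the degree is $27$ for double covers in genus $6$ \cite{DS},
with monodromy group $W(E_6)$ \cite{Do}, it is $16$ for triple covers in genus
$4$ \cite{Fa}, and it is $10$ for covers of order $7$ in genus $2$ \cite{LO}.
For the full Prym variety, generic injectivity was conjectured in \cite{BNOS}
for order $n\geq4$ and genus $g\geq3$. Bor\'owka and Shatsila \cite{BS} proved
it for $n\geq3$ and $g\geq7$.
\par
In this note we prove that Koike's map has degree $15$, and that its general
fiber is a Cremona--Richmond configuration with monodromy group $S_6$. We
compute the degree of the primitive Prym map for all $n\geq3$ and $g\geq4$, and
we prove the conjecture of \cite{BNOS} for all $g\geq4$.
\par
We count the points of a fiber near a cusp, where curves become graphs and
periods become Hermitian forms. Proving a Torelli theorem at the boundary is
an idea of Friedman and Smith \cite{FS}. Counting with lattice indices is
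standard in tropical geometry (see \cite{ST}), and for $n=2$ our forms are
those of tropical Prym varieties (see \cite{RZ}). The configuration comes from
an equivariant version of Donagi's tetragonal construction.

\section{Primitive Prym varieties of cyclic covers}
Here we define the maps and state the results.
\par
Fix $g\geq4$ and $n\geq3$, and put
\[
m=g-1,\qquad \zeta=e^{2\pi i/n},\qquad K=\QQ(\zeta),\qquad \OO=\ZZ[\zeta],
\qquad \lambda=1-\zeta .
\]
Let $\mathcal R_{g,n}$ be the moduli space of pairs $(C,\chi)$, where $C$ is a
smooth complex curve of genus $g$ and $\chi:H_1(C,\ZZ)\to\mu_n$ is surjective.
It is irreducible of dimension $3m$. A pair defines a cyclic \'etale cover
$X\to C$ and a generator $\sigma$ of its group. The \emph{primitive Prym
variety} is
\[
P=(\ker\Phi_n(\sigma))^0\subset J(X)
\]
with the induced polarization, where $\Phi_n$ is the cyclotomic polynomial.
For $n=4$ it is $Prym(X/Y)$ with $Y=X/\langle\sigma^2\rangle$.
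\par
Write $C$ as the connected sum of a torus and a surface of genus $m$ on which
$\chi$ is trivial. Then $H_1(X,\ZZ)=\ZZ^2\oplus\ZZ[\sigma]^{2m}$, and so
\[
H_1(P,\ZZ)\cong\bigl(H_1(X,\ZZ)\otimes_{\ZZ[\sigma]}\OO\bigr)/\text{torsion}
=\OO^{2m}.
\]
The equivariant intersection form induces the standard unimodular
skew-Hermitian form on $\OO^{2m}$. The polarization is the trace of a multiple
of this form, with a factor depending only on $n$. Let $\Herm_m(\OO)$ be the
lattice of Hermitian matrices over $\OO$, and let
$\mathcal D\subset\Herm_m(\OO)\otimes_\ZZ\CC$ consist of the elements with
totally positive definite imaginary part. We get the \emph{primitive Prym map}
\[
Pr_{g,n}:\mathcal R_{g,n}\longrightarrow
\mathcal H_{g,n}=U(m,m;\OO)\backslash\mathcal D ,
\]
which records the polarized variety $P$ with its $\OO$-action. The target has
dimension $m^2\varphi(n)/2$. This equals $3m$ exactly when $g=4$ and
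$n=3,4,6$.
\par
By \cite{Lo}, the monodromy group of the family of varieties $P$ has finite
index in $U(m,m;\OO)$. Hence $\End(P)=\OO$ for a very general pair, and
changing the generator $\sigma$ permutes the $\OO$-actions on $P$ simply
transitively. So the very general fiber does not change if we forget both the
generator and the action. For $g=n=4$, forgetting them gives the map
$\mathcal M_{13/4}\to\mathcal H_6\subset\mathcal A_6$ of \cite{Ko}.
\par
Our results are the following.

\begin{tm}\label{main}
The map $Pr_{4,4}$, and hence Koike's Prym map, has degree $15$. Its monodromy
group is $S_6$, acting on the $2$-element subsets of $\{1,\dots,6\}$. Two
points of a general fiber are related by the tetragonal construction of
Section \ref{tet} if and only if the corresponding subsets are disjoint.
\end{tm}

\begin{tm}\label{all}
For all $g\geq4$ and $n\geq3$ the map $Pr_{g,n}$ is generically finite. It is
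birational onto its image, except in three cases. In these it is dominant, and
\[
\deg Pr_{4,3}=16,\qquad \deg Pr_{4,4}=15,\qquad \deg Pr_{4,6}=3024 .
\]
\end{tm}

\begin{tm}\label{full}
Let $g\geq4$, $n\geq3$ and $(g,n)\neq(4,3)$. A general cyclic \'etale cover
$X\to C$ of order $n$ in genus $g$ is determined by its polarized Prym variety
$(\ker Nm_{X/C})^0$.
\end{tm}

\begin{rem}
The value $16$ is due to Faber \cite{Fa}. Our count does not use his result,
so it serves as a check. We do not treat genus $3$, and we prove no new case
of the Hodge conjecture.
\end{rem}

\section{Trivalent graphs and the fibers near a cusp}
In this section we reduce the computation of a generic fiber to a problem on
graphs.
\par
By a \emph{graph} $(\Gamma,\chi)$ we mean a connected trivalent graph $\Gamma$
of genus $g$ with a surjection $\chi:H_1(\Gamma,\ZZ)\to\mu_n$. Loops and
multiple edges are allowed. There are $2m$ vertices, and the set $E$ of edges
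has $3m$ elements. We regard $\chi$ as a local system of $\OO$-modules of rank
one. The group $\pi_1(\Gamma)$ has a basis on which $\chi$ takes the values
$(\zeta,1,\dots,1)$, so $M=H_1(\Gamma,\chi)$ is free of rank $m$.
\par
The coefficient of an edge $e$ in a cycle is a linear form $x_e:M\to\OO$,
defined up to $\pm\mu_n$. These forms generate $M^*$. Each vertex gives a
relation among three of them with coefficients in $\pm\mu_n$. The $2m$
relations are linearly independent, since $H_0(\Gamma,\chi)$ is finite. We
write $|x|^2=x\bar x$ and consider
\[
N:\ZZ^E\longrightarrow\Herm(M),\qquad e\mapsto|x_e|^2 .
\]
The graph is \emph{non-degenerate} if $N$ is injective. If moreover
$\varphi(n)=2$, then no two $x_e$ are proportional, and so $\Gamma$ has no
loop. If in addition $g=4$, the image of $N$ has finite index, which we denote
by $\mult(\Gamma,\chi)$.
\par
The \emph{rational rank} of $Q\in\Herm_m(\OO)\otimes\RR$ is the dimension of
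the smallest rational subspace containing $Q$. A \emph{realization} of $Q$ is
an isomorphism class of graphs with lengths $(\Gamma,\chi,\ell)$,
$\ell\in\RR_{>0}^E$, such that
\[
\Bigl(M,\ \sum_e\ell_e|x_e|^2\Bigr)\cong(\OO^m,Q).
\]
If $Q$ has rational rank $3m$, then every realization is non-degenerate and
has $\QQ$-linearly independent lengths.
\par
Let $\Omega=\CC((s^\RR))$ be the algebraically closed field of Hahn series,
with valuation $\val$. Let $\TT$ be the torus with cocharacter lattice
$\Herm_m(\OO)$. A graph defines a stable curve with dual graph $\Gamma$,
together with an \'etale cover. The smoothing parameters $t_e$ of the nodes
are coordinates on its deformation space. So every $t\in(\Omega^*)^E$ with
$\ell=\val t>0$ gives a point of $\mathcal R_{g,n}(\Omega)$, which we call a
point \emph{of type} $(\Gamma,\chi,\ell)$.

\begin{lem}\label{cusp}
(1). Each $q\in\TT(\Omega)$ with $\val q$ totally positive definite defines a
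point $[q]\in\mathcal H_{g,n}(\Omega)$. We have $[q]=[q']$ if and only if $q$
and $q'$ are $GL_m(\OO)$-equivalent.
\par
(2). For each graph with a basis of $M$ there is a holomorphic germ
$u:(\CC^E,0)\to\TT$ such that $Pr_{g,n}(t)=[t^Nu(t)]$, where $t\mapsto t^N$ is
the homomorphism of tori given by $N$.
\par
(3). If $Q=\val q$ has rational rank $3m$, then every point of
$Pr_{g,n}^{-1}[q]$ has a type, and this type is a realization of $Q$.
\end{lem}
\begin{proof}
The stabilizer of the standard $0$-dimensional cusp is
$GL_m(\OO)\ltimes\Herm_m(\OO)$. Over a neighborhood of this cusp, a toroidal
compactification of $\mathcal H_{g,n}$ is the quotient of an open subset of a
torus embedding of $\TT$ by the properly discontinuous action of $GL_m(\OO)$
\cite[Ch.~III]{AMRT}. The points of $\TT(\Omega)$ which specialize to the
strata over the cusp are those with totally positive definite valuation. This
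gives (1).
\par
Any point of $\mathcal R_{g,n}(\Omega)$ specializes to an admissible cover
\cite{ACV}. The deformation space of this cover is a polydisc, with one
boundary coordinate $t_e$ for each node of the base curve. Let $\delta_e$ be
the vanishing cycle. The monodromy around $t_e=0$ is the product of the Dehn
twists along the components of the preimage of $\delta_e$ in $X$. If
$\chi(\delta_e)\neq1$, each component is fixed by a non-trivial power of
$\sigma$. It is then orthogonal to $H_1(P,\ZZ)$, and the monodromy on
$H_1(P,\ZZ)$ is trivial. If $\chi(\delta_e)=1$, the monodromy is the unitary
transvection of $\OO^{2m}$ along a lift of $\delta_e$.
\par
For the cover given by a graph, these lifts span the kernel of
$\OO^{2m}\to M$. The basis of $\pi_1(\Gamma)$ chosen above shows that this
kernel is the standard maximal isotropic sublattice. The transvections are the
translations by the forms $|x_e|^2$. Now (2) is the nilpotent orbit theorem
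\cite{Sch}.
\par
In (3), the limit in the Baily--Borel compactification is the standard cusp.
The same theorem shows that $Q$ is equivalent to a combination of integral
forms with coefficients $\val t_e$, where $e$ runs over the nodes with
$\chi(\delta_e)=1$. There must be $3m$ such nodes. So the admissible cover is
given by a graph, and we conclude by (1) and (2).
\end{proof}

The lemma and its proof are also valid for $n=2$, with symmetric matrices over
$\ZZ$.

\begin{prop}\label{count}
Let $Q=\val q$ be totally positive definite of rational rank $3m$.
\par
(1). If $g=4$ and $\varphi(n)=2$, then $Pr_{4,n}^{-1}[q]$ is a geometric
generic fiber. For each realization $(\Gamma,\chi,\ell)$ of $Q$ it contains
exactly $\mult(\Gamma,\chi)$ points of that type.
\par
(2). Let $(\Gamma,\chi,\ell)$ be a realization of $Q$ without loops. If the
image of $N$ is saturated and $\Aut(M,Q)$ consists of scalars, then
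$Pr_{g,n}^{-1}[q]$ contains at most one point of that type.
\end{prop}
\begin{proof}
In both cases $\Gamma$ has no loops and its lengths are distinct, so the
metric graph has no non-trivial automorphism. Hence the points of type
$(\Gamma,\chi,\ell)$ correspond bijectively to the $t$ with $\val t=\ell$.
Identify $M$ with $\OO^m$ so that $N(\ell)=Q$. The stabilizer of $Q$ acts
trivially on $\TT$; in case (1) this holds because $Q$ lies in no proper
rational subspace. So we have to count the solutions of $t^Nu(t)=q$.
\par
In case (1), $t\mapsto t^N$ is an isogeny of degree $\mult(\Gamma,\chi)$, and
$u$ lifts through it. After multiplying the coordinates $t_e$ by units we have
$u=1$, and the count follows. Distinct monomials in $q$ have distinct
valuations, so $q$ satisfies no analytic equation over $\CC$. Therefore $[q]$
lies over the generic point of $\mathcal H_{4,n}$.
\par
In case (2), $N$ has a left inverse. Applying it to $t^Nu(t)$ gives
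$(t_eu_e(t))_e$ with units $u_e$. These functions are again coordinates, so
they determine $t$.
\end{proof}

\section{Cycles with five edges and the degrees in genus four}\label{deg}
In this section $g=4$ and $n=3,4,6$. We evaluate the sum of multiplicities in
Proposition \ref{count} by averaging over $Q$.
\par
Put $w=\#\OO^*=6,4,6$ and $\nu=|\lambda|^2=3,2,1$ respectively. We normalize
volumes so that $\CC/\OO$ has area $1$, and write $\langle p,p'\rangle$ for the
area of the parallelogram spanned by $p,p'\in\CC$. Note that
$\langle1,h\rangle=1$ for every non-real $h\in\mu_n$.
\par
Let $(\Gamma,\chi)$ be non-degenerate, and let $z\in M$ be a primitive cycle
whose support $Z$ has exactly five edges. Put $z_e=x_e(z)$ and
$\bar M=M/\OO z$. The five points $x_e/z_e$, $e\in Z$, span a real $4$-simplex
in an affine space over $\bar M^*\otimes\RR$. Let $D$ be $24$ times its volume.
\par
The other four $x_e$ are forms on $\bar M$. Let $\delta$ be the index in
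$\Herm(\bar M)$ of the lattice spanned by the four $|x_e|^2$, and let $c_e$ be
the norm of the ideal $x_e(\bar M)$. For linear forms $y,y'$ on $\bar M$ put
$[y,y']=|\det(y,y')|^2$. We define
\[
\alpha=D^2\prod_{e\in Z}|z_e|^2,\qquad
\beta=\delta^2\sum_{e\notin Z}\frac{c_e^2}{\prod_{f\notin Z,\,f\neq e}[x_e,x_f]} .
\]

\begin{lem}\label{mass}
We have
\[
\deg Pr_{4,n}=\frac{w^2}{48}\sum_{(\Gamma,Z)}\frac1{\#\Aut(\Gamma,Z)}
\sum_\chi\alpha\beta .
\]
Here $(\Gamma,Z)$ runs over the isomorphism classes of connected trivalent
graphs of genus $4$ with a set of five edges, and $\chi$ runs over the
non-degenerate surjections for which $Z$ is the support of a cycle.
\end{lem}
\begin{proof}
A \emph{marked graph} is a non-degenerate graph with a basis of $M$, taken up
to a common unit. Its forms $|x_e|^2$ span an open simplicial cone in
$\Herm_3(\OO)\otimes\RR$. By Proposition \ref{count}, the degree is the sum of
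the multiplicities of the marked graphs whose cone contains a given positive
definite $Q$ of rational rank $9$. We take $Q=A_1+TA_2+T^2A_3$, where
\[
A_1=|y_1+u_{12}y_2+u_{13}y_3|^2,\qquad A_2=|y_2+u_{23}y_3|^2,\qquad
A_3=|y_3|^2 .
\]
Let $U$ be the group of unipotent upper triangular matrices, and let $u$ range
over a bounded fundamental domain for $U(\CC)/U(\OO)$, which has volume $1$.
For each $T\geq1$ the form $Q$ has rational rank $9$ for almost all $u$. All
these forms lie in one Siegel set. A Siegel set meets only finitely many
$GL_3(\OO)$-translates of a rational polyhedral cone
\cite[Ch.~II, \S4]{AMRT}, so only finitely many marked graphs occur. We may
therefore integrate over $u$ and let $T\to\infty$.
\par
Fix a marked graph and write $x_e=\sum_jx_{ej}y_j$. Suppose that its cone
contains $Q$ for all large $T$. Then the closed cone contains $A_3$, so there
is an edge $e_0$, necessarily unique, with $x_{e_0}\in\OO y_3$. It also
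contains $A_2+TA_3$ for large $T$, and only edges with $x_{e1}=0$ can occur in
the expression of this form. For $u_{23}$ outside a null set there must be four
such edges. So the first basis vector $z$ has a support $Z$ with five edges.
Given these conditions, for almost all $u$ the cone contains $Q$ for large $T$
if and only if
\begin{itemize}
\item $u_{23}$ lies in the triangle with vertices $x_{f3}/x_{f2}$, where
$f\notin Z$ and $f\neq e_0$;
\item $(u_{12},u_{13})$ lies in the simplex with vertices
$(x_{e2},x_{e3})/x_{e1}$, where $e\in Z$.
\end{itemize}
\par
The simplex has volume $D/24$. Let $b/2$ be the area of the triangle. Since
$N$ is block triangular,
\[
\mult(\Gamma,\chi)=\delta D\prod_{e\in Z}|z_e|^2,\qquad
\delta=c_{e_0}b\prod_f|x_{f2}|^2=\frac{b}{c_{e_0}^2}\prod_f[x_{e_0},x_f].
\]
For given $Z$ and $e_0$, the markings form $w^2$ free orbits under $U(\OO)$.
Summing over one orbit unfolds the integral to all of $U(\CC)$ and gives
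$\mult(\Gamma,\chi)Db/48$. The sum of this over $e_0$ is $\alpha\beta/48$.
Finally, $\Aut(\Gamma)$ acts faithfully on the edges, hence freely on the
pairs consisting of $\chi$ and a marking.
\end{proof}

Let us list the possible $Z$. The cycles supported on $Z$ form a module of
rank one, because the four other forms $|x_e|^2$ are independent. So $Z$ is
connected and has no vertex of valence one. By Euler characteristics, it has
five vertices if $\chi|_Z$ is trivial and four vertices otherwise. As there are
no loops, $Z$ is a pentagon, a theta graph, or a dumbbell made of two double
edges joined by an edge.
\par
To compute $D$ we use the following rule. Four vectors $py$, $p'y$, $ry'$,
$r'y'$, of which the last two are given only modulo $\CC y$, have real
determinant
\begin{equation}\label{rule}
\langle p,p'\rangle\,\langle r,r'\rangle\,[y,y'] .
\end{equation}
For an ordered triple of distinct $\gamma_1,\gamma_2,\gamma_3\in\mu_n$, taken up
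to a common factor, put
\[
p_j=\gamma_{j+1}-\gamma_{j+2},\qquad S_j=|p_j|^2/\nu,\qquad
\Delta=\langle p_1,p_2\rangle/\nu ,
\]
with indices modulo $3$. Since $\gamma_jp_j=-\gamma_1\gamma_2\gamma_3\bar p_j$,
we also have $\langle\gamma_1p_1,\gamma_2p_2\rangle=\nu\Delta$.

\begin{lem}\label{penta}
The pentagons contribute $16$, $36$, $3120$ to the double sum in Lemma
\ref{mass}, for $n=3,4,6$ respectively.
\end{lem}
\begin{proof}
Three edges $x_1,x_2,x_3$ join the sixth vertex to $Z$, and an edge $x_4$
joins the two remaining vertices of $Z$. The flows into $Z$ are
$\gamma_1x_1$, $\gamma_2x_2$, $\gamma_3x_3$, $-x_4$, $hx_4$, where
$(\gamma_1:\gamma_2:\gamma_3)$ and $h$ describe $\chi$. There are $12$ ways to
arrange these five ends around a pentagon, and each pair $(\Gamma,Z)$ has
$3!\cdot2=12$ labelings. We shall see that $\alpha\beta$ does not depend on the
arrangement. So the contribution is the sum of $\alpha\beta$ over $\gamma$ and
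$h$.
\par
The lattice $\bar M\subset\OO^4$ is given by
\[
x_1+x_2+x_3=0,\qquad -p_2x_1+p_1x_2+(h-1)x_4=0 .
\]
The coefficients of the second equation generate $(\lambda)$, because $\chi$
is surjective. With $k=|h-1|^2/\nu$ we get, for distinct $j,j'\leq3$,
\begin{gather*}
[x_j,x_{j'}]=k,\qquad [x_j,x_4]=S_j,\\
c_j=\gcd(k,S_j),\qquad c_4=\gcd(S_1,S_2,S_3).
\end{gather*}
Non-degeneracy requires that $h\neq1$ and that the $\gamma_j$ are distinct. In
the coordinates $x_1,x_2$ the four Hermitian forms have determinant
$\Delta/k$. Hence $\delta=[x_1,x_2]^2\Delta/k=k\Delta$.
\par
The five inflows are the differences of consecutive vertices of the simplex,
so $D$ is the determinant of any four of them. Applying (\ref{rule}) with
$y=x_4$ and $y'=x_1$ gives $D=\langle1,h\rangle\Delta$. Thus $h$ must be
non-real, and then
\[
\alpha\beta=\Delta^4\Bigl(\sum_{j=1}^3\frac{c_j^2}{S_j}
+\frac{k^2c_4^2}{S_1S_2S_3}\Bigr).
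\]
The following table lists all cases with $\chi$ surjective.
\[
\begin{array}{c|c|c|c|c|c}
n&\text{number of }\gamma&S_j\text{ up to order}&\Delta&
\alpha\beta\ (k=1)&\alpha\beta\ (k=3)\\ \hline
3&2&1,1,1&1&4&-\\
4&6&1,1,2&1&3&-\\
6&6&1,1,3&1&8/3&8\\
6&12&1,3,4&2&80/3&80\\
6&2&3,3,3&3&108&-
\end{array}
\]
Each value of $k$ comes from two values of $h$. The sums are $16$, $36$ and
$2(552+1008)=3120$.
\end{proof}

\begin{lem}\label{rest}
For $n=3,4,6$, the theta graphs contribute $4$, $6$, $628$ to the double sum
in Lemma \ref{mass}, and the dumbbells contribute $4/3$, $3$, $284$.
\end{lem}
\begin{proof}
The two vertices outside $Z$ are joined by a double edge $x_1,x_2$. They are
attached to $Z$ by two edges, whose flows into $Z$ are
\[
x_3=-(x_1+x_2),\qquad x_4=\tau(x_1+hx_2).
\]
The character $\chi$ is given by $\chi|_Z$ and by $h,\tau\in\mu_n$. Write
$H_0(Z,\chi)=\OO/(d)$ and $J=|d|^2/\nu$. We shall see that $\chi|_Z$ is
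non-real. So $J=1$, unless $n=6$ and $\chi|_Z$ has image $\mu_3$, in which case
$J=3$. The lattice $\bar M$ consists of the $(x_1,x_2)\in\OO^2$ with
$x_3+x_4\equiv0$ modulo $d$, and has index $J$ in $\OO^2$.
\par
Put $H=|h-1|^2$. Then $[x_3,x_4]=JH$, the other five brackets are equal to
$J$, and $\delta=J^2\langle1,h\rangle$. So $h$ is non-real, and
\[
\beta=J\bigl(c_1^2+c_2^2+(c_3^2+c_4^2)/H\bigr).
\]
If $J=1$, then $\tau$ is arbitrary and $\beta=2+2/H$. Let $J=3$, so that
$h$ and $\tau$ are not both in $\mu_3$. There are $12$ pairs $(h,\tau)$ with
$H=1$. For these the congruence is $x_1\equiv0$ or $x_2\equiv0$, and
$\beta=36$. There are $6$ pairs with $H=3$. For these the congruence is
$x_3\equiv x_4\equiv0$, and $\beta=24$.
\par
Let $Z$ be a theta graph. Its three paths have holonomies
$\gamma_1,\gamma_2,\gamma_3$, and $z$ has the value $p_j/d$ on the $j$-th
path. In particular the $\gamma_j$ are distinct. Suppose that $x_3$ enters
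path $1$ and $x_4$ enters path $j$, and put $y=\gamma_1x_3+\gamma_jx_4$. The
flows $f_1,f_2,f_3$ at the start of the paths satisfy $f_1+f_2+f_3=0$ and
$p_2f_1-p_1f_2=y$. So the simplex has the edge vectors
\[
\frac{dy}{p_1p_2},\qquad \frac{dy}{p_2p_3},\qquad \frac{dx_3}{p_1},\qquad
\frac{dx_4}{p_j},
\]
which connect its five vertices. If $j=1$, then (\ref{rule}) gives $D=0$. So we
may take $j=2$. Then $\#\Aut(\Gamma,Z)=8$, and
\[
D=\frac{J\Delta}{\nu S_1S_2S_3}\cdot\frac{J\Delta}{S_1S_2}\cdot JH,\qquad
\prod|z_e|^2=\frac{S_1^2S_2^2S_3}{J^5},\qquad
\alpha=\frac{JH^2\Delta^4}{\nu^2S_1^2S_2^2S_3}.
\]
\par
Let $Z$ be a dumbbell. Then $\#\Aut(\Gamma,Z)=16$. Let $h_1,h_2\neq1$ be the
holonomies of its double edges, and $H_j=|h_j-1|^2$. On the middle edge $z$ has
the value $l=(h_1-1)(h_2-1)/d$, and on the other edges it has the values
$l/(h_j-1)$ up to units. The edge vectors of the simplex at the vertex given by
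the middle edge are $x_3/l$, $\bar h_1x_3/l$ and $x_4/l$, $\bar h_2x_4/l$, each
pair up to a unit. So $h_1,h_2$ must be non-real, and
\[
D=\frac{JH}{|l|^4},\qquad \prod|z_e|^2=\frac{|l|^{10}}{H_1^2H_2^2},\qquad
\alpha=\frac{JH^2}{\nu H_1H_2}.
\]
\par
For each $J$, the sum of $\alpha\beta$ is thus the product of a sum over
$(h,\tau)$ and a sum over $\chi|_Z$. Using the list of triples in Lemma
\ref{penta}, we find
\[
\begin{array}{c|c|c|c}
(n,J)&\sum H^2\beta&\sum\alpha/H^2\ \text{(theta)}&
\sum\alpha/H^2\ \text{(dumbbell)}\\ \hline
(3,1)&144&2/9&4/27\\
(4,1)&96&1/2&1/2\\
(6,1)&336&14/3&20/3\\
(6,3)&1728&2&4/3
\end{array}
\]
The totals are $32$, $48$, $5024$ for the theta graph and $64/3$, $48$, $4544$
for the dumbbell. We divide them by $8$ and by $16$.
\end{proof}

Substituting in Lemma \ref{mass}, we obtain the three degrees of Theorem
\ref{all}:
\[
\tfrac34\bigl(16+4+\tfrac43\bigr)=16,\qquad \tfrac13(36+6+3)=15,\qquad
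\tfrac34(3120+628+284)=3024 .
\]

\section{The Cayley cubic and the tetragonal construction}\label{tet}
In this section $g=n=4$. We describe the $15$ points of a fiber and complete
the proof of Theorem \ref{main}.
\par
Let $\eta$ be the line bundle of order two given by $\chi^2$. A \emph{pencil}
of $(C,\chi)$ is a function $f:C\to\PP^1$ of degree $4$ with divisor $2D-2D'$,
where $\OO_C(D-D')\cong\eta$. We identify $f$ with $cf^{\pm1}$, $c\in\CC^*$.
\par
We recall a classical description (see \cite{Ca}, \cite{BrS}). A general pair
$(C,\eta)$ is a quadric section of the Cayley cubic
\[
F:\quad z_1z_2(z_3+z_4)+z_3z_4(z_1+z_2)=0,
\]
and $\eta$ comes from the double cover of $F$ branched at its four nodes. The
system $|\omega_C\otimes\eta|$ maps $C$ birationally to a plane sextic with six
nodes.

\begin{lem}\label{pencils}
A general $(C,\chi)$ has exactly three pencils, and the space of general
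triples $(C,\chi,f)$ is irreducible. Each pencil has monodromy group $S_4$,
ramification of type $(2,2)$ over $0$ and $\infty$, and ten further simple
branch points.
\end{lem}
\begin{proof}
By Riemann--Roch, $D$ and $D'$ must lie over nodes of the sextic. So there are
at most three pencils. The function
\[
f_1=\frac{z_1+z_2}{z_3+z_4}=-\frac{z_1z_2}{z_3z_4}
\]
is a conic bundle on $F$. Its fibers over $0$ and $\infty$ are double lines
through the nodes, and its other fibers are reduced. It restricts to a pencil,
and permutations of the coordinates give two more, $f_2$ and $f_3$. Hence the
space of triples $(C,\eta,f)$ is irreducible, of degree $3$ over the space of
pairs $(C,\eta)$. The irreducible space $\mathcal R_{4,4}$ has degree $2^8$
over the same base. As the degrees are coprime, the fiber product is
generically irreducible.
\par
The total ramification of $f$ is $14$, and $0$ and $\infty$ account for at
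least $2$ each. Since $C$ has $9$ moduli, there are at least $12$ branch
points. This gives the ramification. A general $C$ has no involution, so the
monodromy group is primitive. It contains a transposition, so it is $S_4$.
\end{proof}

Let $V=f_*\chi$, a local system of rank $4$ outside the branch points, and let
$\kappa$ be the local system on $\CC^*$ with monodromy $i$. Since $\sqrt f$
defines the double cover given by $\eta$, the character
$\chi\cdot f^*\kappa^{-1}$ has values $\pm1$. So $V_0=V\otimes\kappa^{-1}$ has
monodromy by signed permutations. At a simple branch point this monodromy is a
reflection in a root of $D_4$. At $0$ it consists of two $2$-cycles, each with
one minus sign. Hence the monodromy group of $V_0$ lies in $W(D_4)$.
\par
The group $W(D_4)$ preserves three frames of four orthogonal lines. They are
the coordinate axes, and the lines through $(\pm1,\pm1,\pm1,\pm1)$ with an
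even, respectively odd, number of minus signs. Triality permutes them. Each of
the two new frames gives a cover $f':C'\to\PP^1$ of degree $4$ and a
$\mu_4$-valued local system $\chi'$ with $f'_*\chi'=V$. We call the two triples
$(C',\chi',f')$ the \emph{partners} of $(C,\chi,f)$. This is our tetragonal
construction. Starting from a partner we recover the same three frames.

\begin{lem}
For very general $(C,\chi)$, each partner is a point of $\mathcal R_{4,4}$
with a pencil, and $Pr_{4,4}(C',\chi')=Pr_{4,4}(C,\chi)$.
\end{lem}
\begin{proof}
In each frame, a reflection exchanges two lines and fixes the other two
pointwise. At $0$ and $\infty$ the monodromy of $V_0$ is real with square
$-1$, so it fixes no line of a frame, while the monodromy of $V$ has order two.
Hence $f'$ has the same ramification as $f$, and $\chi'$ is unramified.
\par
The composite $W(D_4)\to S_4\to S_3$ has the same kernel for the three frames,
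namely the largest normal $2$-subgroup. So the monodromy group of $f'$ maps
onto $S_3$. It contains a double transposition, and therefore it is $S_4$. Thus
$C'$ is connected of genus $4$, and $f'$ is not a square. Since
$\chi'^2=f'^*\kappa^2$, the character $\chi'$ is surjective and $f'$ is a
pencil.
\par
Pull back by the double cover of $\PP^1$ branched at $0$ and $\infty$. The
three frames then give three towers $X\to Y\to\PP^1$, of degrees $2$ and $4$,
which form a tetragonal triple in the sense of Donagi. By \cite[\S2]{Do}, the
principally polarized varieties $Prym(X/Y)$ of such a triple are isomorphic.
On the other hand, $H^1(C,\chi)$ and $H^1(C',\chi')$ are both the parabolic
cohomology of $V$, as Hodge structures over $\QQ(i)$. So $P$ and $P'$ are
$\OO$-linearly isogenous. Since $\End(P)=\OO$, every isomorphism $P\to P'$ is
$\OO$-linear.
\end{proof}

\begin{lem}\label{distinct}
There are very general pairs $(C,\chi)$ for which one partner curve along
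$f_1$ is isomorphic neither to $C$ nor to a partner curve along $f_2$.
\end{lem}
\begin{proof}
Let $B\subset F$ be a general fiber of $f_1$, lying in a plane $l=0$, and let
$p,p'\in B$ be general points. Consider the space $\mathcal L$ of quadrics
whose restriction to $B$ vanishes on $2p+2p'$. Its base locus is $\{p,p'\}$,
and it contains all products of $l$ with a linear form. By Bertini's theorem,
a general member cuts out a smooth curve $C_0$ which avoids the nodes of $F$
and is transversal to the lines joining them. The pencil $f_1$ on $C_0$ has the
fiber $2p+2p'$ over a point of $\CC^*$.
\par
We claim that no fiber of $f_2|_{C_0}$ over $\CC^*$ is divisible by $2$. All
but finitely many fibers $B'$ of $f_2$ on $F$ are smooth conics avoiding $p$
and $p'$. On such a conic $\mathcal L$ cuts out a space of binary quartics of
dimension at least $4$, because the multiples of $l$ give three dimensions and
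there is no base point. The squares form an irreducible $3$-dimensional cone
which lies in no hyperplane. So being a square on $B'$ is a condition of
codimension at least $2$ on $\mathcal L$. On each of the remaining fibers over
$\CC^*$, a general member has a simple zero by Bertini's theorem. This proves
the claim.
\par
Choose $\chi_0$ on $C_0$ whose square gives $\eta$, and let a very general
$(C,\chi)$ tend to $(C_0,\chi_0)$. Take a small disc around a branch point of
$f_2|_{C_0}$ in $\CC^*$. After changes of signs, the monodromy of $V_0$ over
this disc is $S_2$ or $S_3$, permuting coordinates. It acts on the three frames
in the same way. So the preimage of the disc in each partner is a union of
discs, and the partners along $f_2$ converge to smooth curves of genus $4$.
\par
For $f_1$, two branch points with monodromies $(12)$ and $(34)$ come together.
Both exchange the lines through $(1,-1,1,-1)$ and $(1,-1,-1,1)$, and their
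product is $-1$ on these lines. So one partner contains an annulus whose
modulus tends to infinity, and $\chi'=-1$ on its core. The core is therefore
not contractible, and this partner leaves every compact subset of
$\mathcal M_4$.
\end{proof}

\begin{prop}\label{config}
A general fiber of $Pr_{4,4}$ can be labeled by the $2$-element subsets of
$\{1,\dots,6\}$, so that the tetragonal triples are the partitions into three
such subsets. The monodromy group is $A_6$ or $S_6$.
\end{prop}
\begin{proof}
Over a very general point there are $45$ triples $(C,\chi,f)$. By Lemma
\ref{pencils}, their monodromy group $G$ is transitive. The tetragonal
construction divides them into classes of equal size at most $3$. This size is
not $1$ by Lemma \ref{distinct}, so there are $15$ classes of size $3$.
\par
Regard each triple as an edge joining its point of the fiber to its class. We
get a bipartite trivalent graph with $30$ vertices, on whose edges $G$ is
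transitive. The components are isomorphic, so each contains $1$, $3$, $5$ or
$15$ points of the fiber. If there is a multiple edge, then by transitivity
each component is a triple edge. Lemma \ref{distinct} excludes this, and it
also excludes $K_{3,3}$. So the components are simple graphs with $10$ or $30$
vertices.
\par
A connected edge-transitive trivalent graph with fewer than $54$ vertices is
vertex-transitive \cite{CMMP}, and hence arc-transitive. The only
arc-transitive ones with $10$ or $30$ vertices are the Petersen graph and
Tutte's $8$-cage \cite{CD}. The former is not bipartite. The latter is the
incidence graph in the statement, and its automorphisms preserving the two
parts form the group $S_6$. This group acts faithfully on each part, so $G$ is
the monodromy group of $Pr_{4,4}$. A subgroup of $S_6$ of order divisible by
$45$ contains $A_6$.
\end{proof}

It remains to exclude $A_6$. A non-trivial even permutation fixes at most
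three $2$-element subsets. We shall find a non-trivial element of $G$ with at
least four fixed points.
\par
Let $M\subset\ZZ[i]^3$ be given by $x_1\equiv x_2\equiv x_3$ modulo $1+i$. For
$j\in\ZZ/3$ and $\epsilon\in\mu_4$ put
$\xi_j(\epsilon)=(x_j-\epsilon x_{j+1})/(1+i)\in M^*$. Then
\begin{equation}\label{square}
|\xi_j(\epsilon)|^2+|\xi_j(-\epsilon)|^2=|x_j|^2+|x_{j+1}|^2 .
\end{equation}
Each of the triples
\[
\{\xi_j(\epsilon),\xi_j(i\epsilon),x_j\},\quad
\{\xi_j(\epsilon),\xi_j(i\epsilon),x_{j+1}\},\quad
\{\xi_1(\epsilon_1),\xi_2(\epsilon_2),\xi_3(\epsilon_3)\}\ \
(\epsilon_1\epsilon_2\epsilon_3=1)
\]
satisfies a linear relation with coefficients in $\mu_4$. We use such triples
as vertices. Choose $\QQ$-linearly independent $a_j,b_j,k_j>0$, put
$r_j=k_{j-1}+k_j$, and let
\[
Q=\sum_j\bigl(a_j|\xi_j(i)|^2+b_j|\xi_j(-1)|^2+r_j|x_j|^2\bigr).
\]
This form has rational rank $9$. By (\ref{square}) it has the following five
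realizations.
\par
(1). The graph with the nine displayed edges and lengths, whose vertices are
$\{\xi_j(i),\xi_j(-1),x_j\}$ and $\{\xi_j(i),\xi_j(-1),x_{j+1}\}$.
\par
(2). For each $j$, the graph in which the shorter of $x_j,x_{j+1}$ is replaced
by $\xi_j(1)$. For instance, if $j=1$ and $r_1>r_2$, the vertices are
\begin{gather*}
\{\xi_1(1),\xi_1(i),x_1\},\quad\{\xi_1(i),\xi_1(-1),x_1\},\quad
\{\xi_2(i),\xi_2(-1),x_3\},\\
\{\xi_3(i),\xi_3(-1),x_3\},\quad\{\xi_1(-1),\xi_2(i),\xi_3(i)\},\quad
\{\xi_1(1),\xi_2(-1),\xi_3(-1)\}.
\end{gather*}
The edges $\xi_1(1),\xi_1(-1),x_1$ have lengths $r_2$, $b_1+r_2$, $r_1-r_2$, and
the other lengths are unchanged.
\par
(3). The prism with edges $\xi_j(i),\xi_j(-1),\xi_j(-i)$ of lengths
$a_j+k_j$, $b_j$, $k_j$. Its vertices are given by the permutations
$(\epsilon_1,\epsilon_2,\epsilon_3)$ of $(-1,i,i)$ and of $(-1,-i,-i)$.
\par
In each case the vertex relations define a character $\chi$. It is
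non-trivial, because the edges leaving a double edge, or a triangle of the
prism, are linearly independent. It is not real, because the nine Hermitian
forms are independent. So it is surjective. The nine linear forms generate
$M^*$, and hence $H_1(\Gamma,\chi)=M$. The five realizations have different
sets of lengths.
\par
Let $\psi:\RR\to\CC^*$ be a homomorphism which is trivial on all $a_j,b_j,r_j$
and has $\psi(k_j)=-1$. The automorphism $s^r\mapsto\psi(r)s^r$ of $\Omega$
fixes the point $q=s^Q$, so it acts on the fiber over $[q]$ by an element of
$G$. In the coordinates of the proof of Proposition \ref{count} (1), each
realization gives the point $t=s^\ell$ of this fiber. The four points given by
(1) and (2) are fixed, and the point given by (3) is moved. Therefore $G=S_6$.
\par
The monodromy group of Koike's map contains $G$ and preserves the
configuration, so it is also $S_6$. This proves Theorem \ref{main}.

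\section{Necklaces and generic injectivity}
In this section we prove the remaining cases of Theorem \ref{all}, and Theorem
\ref{full}, by finding a fiber with one point.
\par
The \emph{necklace} is the graph with edges $x_j,u_j,v_j$, $j\in\ZZ/m$, and
vertex relations
\[
x_j=u_j+v_j,\qquad x_{j+1}=u_j+\zeta v_j .
\]
Thus $u_j=(x_{j+1}-\zeta x_j)/\lambda$ and $v_j=(x_j-x_{j+1})/\lambda$. In the
coordinates $x_j$, the lattice $M$ is generated by $\lambda\OO^m$ and
$\one=(1,\dots,1)$. Give the edges $x_j,u_j,v_j$ the weights $r_j,a_j,b_j$, and
put $s_j=a_j+b_j$ and $\theta(z)=2-z-z^{-1}$. Let $A(z)$ be the $m\times m$
matrix whose non-zero entries are
\[
A_{jj}=r_j\theta(z)+s_{j-1}+s_j,\quad A_{j,j+1}=-(a_jz+b_j),\quad
A_{j+1,j}=-(a_jz^{-1}+b_j).
\]
The Hermitian form of the weighted necklace has the matrix
$A(\zeta)/\theta(\zeta)$. If $\chi$ is replaced by a non-trivial power
$\chi^k$, then $\zeta$ is replaced by $\zeta^k$. Note that $A(1)\one=0$.
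\par
We fix $\QQ$-linearly independent lengths $\ell$ on the necklace, such that
every $x_j$ is shorter than every $u_k$ and $v_k$. Let $Q=N(\ell)$.

\begin{lem}\label{sat}
The map $N$ of the necklace is injective with saturated image, and $\Aut(M,Q)$
consists of scalars.
\end{lem}
\begin{proof}
Injectivity is clear from the matrix. Suppose that rational weights give an
integral form on $M$, and let $e_j$ be the coordinate vectors. The value on
$(\lambda e_j,\lambda e_{j+1})$ is $-(a_j\zeta+b_j)$, so $a_j,b_j\in\ZZ$. After
subtracting these terms, the value on $(\lambda e_j,\one)$ is $r_j\lambda$, so
$r_j\in\ZZ$.
\par
An automorphism fixing $Q$ fixes the smallest rational subspace containing $Q$
pointwise. So all $x_j$ and $v_j$ are eigenvectors, and the eigenvalues agree.
\end{proof}

Let $W=\QQ^{3m}$ be the space of rational weights. Let $\Sigma$ be the set of
primitive $n$-th roots of unity, except for $(g,n)=(4,4),(4,6)$, where we take
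$\Sigma=\mu_n\setminus\{1\}$. We exclude $(g,n)=(4,3)$. Then $\#\Sigma\geq3$
whenever $m=3$, and in general $\#\Sigma\geq3$ implies that $\theta$ takes at
least two values on $\Sigma$. We call a weight \emph{special} if $A(z)$ has
rank at most one for all $z\in\Sigma$.
\par
For $j=1,\dots,m$ let $L_j\subset M^*\otimes K$ be the plane spanned by $x_j$
and $x_{j+1}$. For $m=3$ we also use the plane $L_0$ spanned by $v_1,v_2,v_3$.
Let $W_j\subset W$ consist of the weights for which $A(\zeta)$ is a Hermitian
form in the variables of $L_j$.

\begin{lem}\label{special}
(1). Each $W_j$ has dimension $4$, and every special weight lies in some
$W_j$.
\par
(2). If $\#\Sigma\geq3$ and $j\neq0$, the special weights in $W_j$ form two
smooth conics, given by $r_jr_{j+1}=0$ and $s_j(r_j+r_{j+1})+a_jb_j=0$.
\par
(3). Two special weights with proportional matrices $A(\zeta)$ are
proportional.
\end{lem}
\begin{proof}
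For $j\neq0$, the space $W_j$ has the coordinates $r_j,r_{j+1},a_j,b_j$. The
only non-trivial $2\times2$ minor is
$\theta\cdot(\theta r_jr_{j+1}+s_j(r_j+r_{j+1})+a_jb_j)$, which gives (2).
The space $W_0$ is defined by $A(\zeta)\one=0$. If $\varphi(n)=2$, it is the
space of all Hermitian forms in two variables. If $\varphi(n)\geq4$, then
$1,\zeta,\zeta^{-1}$ are independent over $\QQ$, and the equations are
$a_1=a_2=a_3=-r_1=-r_2=-r_3$. In both cases $\dim W_0=4$.
\par
Take a special weight. Then $A(\zeta)$ is a multiple of $|y|^2$ for some
$y=\sum y_jx_j$, and any two indices with $y_j\neq0$ are adjacent modulo $m$.
This proves (1), unless $m=3$ and all entries of $A(\zeta)$ are non-zero. In
that case we must show that $A(\zeta)\one=0$.
\par
The Laurent polynomial $\det A(z)$ has exponents in $[-3,3]$. It vanishes at
$1$, and to order two on $\Sigma$, so it is zero. Thus $\adj A(z)$ has rank at
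most one. Its diagonal entries are polynomials of degree at most $2$ in
$\theta$ which vanish on $\Sigma$. So they are constant multiples of
$\Psi=(\theta-\theta_1)(\theta-\theta_2)$, where $\theta_1\neq\theta_2$ are
values of $\theta$ on $\Sigma$. For any other entry $B(z)$, the product
$B(z)B(z^{-1})$ is a constant multiple of $\Psi^2$. Now $B$ has real
coefficients and exponents in $[-2,2]$, and the zeros of $\Psi$ lie on the unit
circle. Hence $B$ is also a constant multiple of $\Psi$.
\par
If $\adj A\neq0$, it follows that $A(z)$ annihilates a non-zero constant
vector. Since $\Psi\neq0$ at $z=1$, the matrix $A(1)$ has rank two, and so this
vector is a multiple of $\one$. If $\adj A=0$, then
$A_{12}A_{23}A_{31}=A_{21}A_{32}A_{13}$. The two sides are non-zero polynomials
in $z$ and in $z^{-1}$ respectively, so all $a_j$ vanish. As $A$ has rank one,
its diagonal is then constant too, and $A(\zeta)\one=A(1)\one=0$. This proves
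(1).
\par
Assertion (3) is clear if $\varphi(n)=2$, so let $\varphi(n)\geq4$. A
counterexample spans a $2$-dimensional space of special weights in some $W_j$.
By (2) we have $j=0$. The weights in $W_0$ with $a_1=0$ have rational matrices
$A(\zeta)$, and the others have non-real matrices. Our space contains a non-zero
weight with $a_1=0$. So all its matrices are real, hence rational, and the
space has dimension one. This is a contradiction.
\end{proof}

\begin{prop}\label{unique}
Let $(\Gamma',\chi',\ell')$ be a realization of $Q$. For $(g,n)=(4,4),(4,6)$,
assume also that for each $\zeta^k\in\Sigma$ the forms of
$(\Gamma',\chi'^k,\ell')$ and of the necklace with character $\chi^k$ are
isomorphic over $\QQ(\zeta^k)$. Then $(\Gamma',\chi',\ell')$ is the necklace
with the lengths $\ell$.
\end{prop}
\begin{proof}
Identify $H_1(\Gamma',\chi')$ with $M$, and denote the edges of $\Gamma'$ by
$x'_e$. The lengths $\ell$ and $\ell'$ span the same $\QQ$-subspace of $\RR$.
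So $\ell=\sum_e\ell'_ew_e$ for a basis $(w_e)$ of $W$. Comparing the
coefficients of $\ell'_e$, we see that for each $\zeta^k\in\Sigma$ the weight
$w_e$ gives the form of the edge $e$ for $\chi'^k$. In particular $w_e$ is
special. By Lemma \ref{special} (3), no two $x'_e$ are proportional, and
$\Gamma'$ has no loop.
\par
At a vertex of $\Gamma'$, normalize the three edges so that $y+y'+y''=0$. For
$a,b\in\QQ$ we have
\[
a(a-b)|y|^2+b(b-a)|y'|^2+ab|y''|^2=|ay+by'|^2 ,
\]
and this holds for all powers of $\chi'$. So the span of the three weights is
spanned by a smooth conic of special weights. By Lemma \ref{special} (1), the
three edges lie in one plane $L_j$. We say that the vertex belongs to $L_j$.
\par
A plane $L_j$ contains at most four edges, because $\dim W_j=4$. The vertex
relations are independent, so at most two vertices belong to $L_j$. If there
are two, then $L_j$ contains exactly four edges, namely a double edge and its
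two legs. Suppose that two such planes $L_j,L_k$ meet. Their intersection is
spanned by an edge of the necklace, so $W_j\cap W_k\neq0$. Since the $w_e$ are
independent, the two planes share an edge of $\Gamma'$. This edge is a leg of
both double edges.
\par
Suppose that $\#\Sigma\geq3$ and that $L_j$, $j\neq0$, contains a double edge.
By Lemma \ref{special} (2), the weights at its two vertices span the
hyperplanes $r_j=0$ and $r_{j+1}=0$ of $W_j$. The two common weights have
$a_jb_j=0$. Hence
\begin{equation}\label{digon}
\text{the double edge in $L_j$ consists of multiples of $u_j$ and $v_j$.}
\end{equation}
\par
There are $2m$ vertices. If $m\geq4$, two of them belong to each $L_j$. If
$m=3$, at least two of the four planes contain a double edge, and these double
edges share a leg. The two remaining vertices are then joined by two edges, so
they belong to the same plane. Thus three planes contain a double edge, and
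any two of them share a leg. The plane $L_0$ is not among them, because
$L_0\cap L_j=Kv_j$ cannot be a leg by (\ref{digon}).
\par
So in all cases $\Gamma'$ has edges $x'_j=c_jx_j$, $u'_j$, $v'_j$, with
relations
\[
x'_j=u'_j+v'_j,\qquad x'_{j+1}=\gamma_ju'_j+h_jv'_j,\qquad
\gamma_j\neq h_j\in\mu_n .
\]
Here $c_j\in K^*$, and $|c_j|^2\in\QQ$ because $|x'_j|^2$ comes from a rational
weight. Let $\mathfrak d$ be the ideal generated by all $\gamma_j-h_j$. Going
around the graph, we find
\[
(c_j)=x'_j(M)=\{c\in\OO:\ (\gamma_1\cdots\gamma_m-1)c\in\mathfrak d\},
\]
which does not depend on $j$. So $\epsilon_j=c_{j+1}/c_j$ is a unit with
$|\epsilon_j|^2\in\QQ$, that is, a root of unity. With
$\gamma'_j=\gamma_j/\epsilon_j$ and $h'_j=h_j/\epsilon_j$ we have
\[
u'_j=\frac{c_{j+1}(x_{j+1}-h'_jx_j)}{\gamma_j-h_j},\qquad
v'_j=\frac{c_{j+1}(x_{j+1}-\gamma'_jx_j)}{h_j-\gamma_j}.
\]
\par
We claim that $\{\gamma'_j,h'_j\}=\{1,\zeta\}$. If $\#\Sigma\geq3$, this is
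(\ref{digon}). Otherwise $n=3,4,6$. Let $r_j,a_j,b_j$ now denote the lengths
$\ell$. Comparing the off-diagonal entries of $Q$ gives
\[
a_j\zeta+b_j=a'_jh'_j+b'_j\gamma'_j ,
\]
where $a'_j,b'_j>0$ are the contributions of $u'_j,v'_j$ to $A_{jj}$. For $n=4$
this proves the claim. For $n=3$ we have $\mathfrak d=(\lambda)$, so the $c_j$
are units. Integrality of $u'_j(\one)$ and $v'_j(\one)$ then gives
$\gamma'_j,h'_j\in\mu_3$, and the claim follows again. For $n=6$ the other
possible pairs are $\{1,\zeta^2\}$ and $\{\zeta^{-1},\zeta\}$. They give
$a'_j+b'_j=s_j+a_j$ and $a'_j+b'_j=s_j+b_j$ respectively, and in every case
$a'_{j-1}+b'_{j-1}\geq s_{j-1}$. Since $A_{jj}=r_j+s_{j-1}+s_j$ and
$r_j<\min(a_j,b_j)$, these two pairs cannot occur.
\par
After exchanging $u'_j$ and $v'_j$ if necessary, we have $\gamma_j=\epsilon_j$
and $h_j=\zeta\gamma_j$. So $\gamma_1\cdots\gamma_m=1$, and $(\Gamma',\chi')$ is
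the necklace. Moreover $(c_j)=\OO$, so the $c_j$ are roots of unity.
Corresponding edges therefore have the same Hermitian form, and hence the same
length.
\end{proof}

Let $p\in\mathcal R_{g,n}(\Omega)$ be a point whose type is the necklace with
the lengths $\ell$. The lengths are independent, so $p$ lies over the generic
point. Suppose first that $(g,n)\neq(4,3),(4,4),(4,6)$. By Lemma \ref{cusp} (3)
and Proposition \ref{unique}, every point in the fiber of $Pr_{g,n}$ through
$p$ has the same type as $p$. By Lemma \ref{sat} and Proposition \ref{count}
(2), it equals $p$. So $Pr_{g,n}$ is birational onto its image. Together with
Section \ref{deg}, this proves Theorem \ref{all}.
\par
The full polarized Prym variety, together with $\sigma$, determines the
subvarieties $(\ker\Phi_d(\sigma))^0$ for all $d\mid n$, $d>1$. These are the
primitive Prym varieties of the intermediate covers, with the polarization
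multiplied by $n/d$. Applying Lemma \ref{cusp} to each of them gives the
additional hypothesis of Proposition \ref{unique}. So for all
$(g,n)\neq(4,3)$, the same argument shows that $p$ is determined by its
polarized Prym variety together with $\sigma$.
\par
A polarized Abelian variety has finitely many automorphisms, so the usual Prym
map is generically finite. For non-hyperelliptic $C$, the group
$\langle\sigma\rangle$ is the group of automorphisms of the polarized Prym
variety which act trivially on the kernel of the polarization
\cite[Proposition 2.1]{BS}. Hence an isomorphism between the Prym varieties of
two general covers respects suitable generators. This proves Theorem
\ref{full}.

\end{document}
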